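\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Je}{\mathcal{J}}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zeros of Bessel functions as functions of the order]{Complete monotonicity and infinite divisibility for the zeros of Bessel functions with respect to the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
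For $\kappa>0$ and $\nu>-\kappa$, let $j_{\nu,\kappa}$ be the zero of rank $\kappa$ of the cylinder function $\cos(\pi\kappa)J_\nu+\sin(\pi\kappa)Y_\nu$. We first prove that the inequalities
\[
(-1)^{n-1}\,\partial_\nu^n\, j_{\nu,\kappa}>0,\qquad n\geq1,\quad \nu>-\kappa,
\]
hold if and only if $\kappa\geq\frac12$. This range contains every positive zero of $J_\nu$ and of $Y_\nu$, so the complete monotonicity conjecture for these zeros is true. In fact, the zeros are complete Bernstein functions of the order. Then, for $J_\nu$, we express the associated L\'evy measure through the non-real zeros of the Bessel functions of negative order, and we deduce that $j_{\nu,1}^2/(\nu+1)$ is a complete Bernstein function as well. Finally, we treat the zeros of $J_\nu'$ and derive several families of infinitely divisible laws. Two functions in the proofs also arise when the order is regarded as the Laplace variable of a first passage time, as in Patie's explanation of a theorem of Hartman.
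\end{abstract}

\maketitle

\section{Introduction}

The zeros of Bessel functions are the frequencies of balls and of circular sectors, and they determine the laws of the passage times of Bessel processes. In these problems the order plays the role of a dimension, of an angle or of a drift. The dependence of the zeros on the order has therefore been studied at length, and Elbert's survey \cite{Elbert-01} describes this literature.

Write $j_{\nu,\kappa}$ for the zero of rank $\kappa>0$ and order $\nu>-\kappa$, as defined in \eqref{eq:defj} below. Integer ranks give the zeros of $J_\nu$, and half-integer ranks those of $Y_\nu$. A formula of Watson \cite[\S15.6]{Watson} shows that $j_{\nu,\kappa}$ increases with $\nu$. Elbert \cite{Elbert-77} proved that it is concave when $\kappa$ is an integer, and Laforgia and Muldoon \cite{Laforgia-Muldoon} obtained concavity for other cylinder functions of non-negative order. Under restrictions on $\nu$ and $\kappa$, Elbert and Laforgia \cite{Elbert-Laforgia-84,Elbert-Laforgia-85} dealt with the convexity of $j_{\nu,\kappa}^2$ and with the third derivative. Elbert and Siafarikas \cite{Elbert-Siafarikas} extended the convexity of $j_{\nu,1}^2$ to negative orders. The complete monotonicity conjecture, which is associated with the names of Ismail and Muldoon, predicts that the signs continue to alternate: for the zeros of $J_\nu$,
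\begin{equation}\label{eq:conj}
(-1)^{n-1}\,\partial_\nu^n\, j_{\nu,\kappa}>0\qquad\text{for every }n\geq1 .
\end{equation}
We refer to \cite{Ismail-Muldoon-88,Ismail-Muldoon-95,Elbert-01} for this circle of questions. The works above treat one derivative at a time, and we are not aware of a proof of \eqref{eq:conj} for any rank.

We prove \eqref{eq:conj} on the whole interval $\nu>-\kappa$ for every real $\kappa\geq\frac12$, and we show that it fails on every half-line when $\kappa<\frac12$. We obtain similar statements for $j_{\nu,1}^2/(\nu+1)$ and for the zeros of $J'_\nu$.

Property \eqref{eq:conj} says that $e^{-tj_{\nu,\kappa}}$ is, as a function of the order, the Laplace transform of an infinitely divisible law. For ratios of modified Bessel functions, a property of this kind is due to Hartman \cite{Hartman-76}; see also Pitman and Yor \cite{Pitman-Yor}. Patie \cite{Patie} explained and generalized it in the following way. For a process which cannot jump over a level, a ratio of eigenfunctions is the joint Laplace transform of a first passage time and of an additive functional, and the order enters only through the variable dual to that time. Formulas of this kind hold for two processes, namely Brownian motion with its exponential functional and the simple random walk with its area. Energy identities for the corresponding operators provide a complex domain on which the quotient of the two kinds of eigenfunctions of \cite{Patie}, in the Bessel case, has a logarithm. This logarithm separates the different zeros of one cylinder function, and it allows us to show that a zero of rank at least $\frac12$ never leaves the domain.

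The tridiagonal operator behind the random walk is a classical tool for Bessel zeros, see \cite{Ifantis-Siafarikas,Ismail-Muldoon-88}, and the reality of the zeros of $\nu\mapsto J_\nu(x)$ for $x>0$ goes back to Coulomb \cite{Coulomb}. The closest recent work is that of Castillo \cite{Castillo}, who treats analogous conjectures for scaled zeros of ultraspherical polynomials by means of complete Bernstein functions and of the reality of zeros in the parameter.

The rest of this section fixes the notation and contains two preliminary results. The theorems are stated in Section 2 and proved in Section 3. Section 4 gives some applications.

\subsection{Notation and preliminaries}

\subsubsection{Some classes of functions}
Let $\Hp=\{z\in\C;\ \Im z>0\}$. A function $\phi:(a,\infty)\to[0,\infty)$ is a \emph{complete Bernstein function on $(a,\infty)$} if it extends holomorphically to $\C\setminus(-\infty,a]$ with $\Im\phi\geq0$ on $\Hp$. We use the following facts from \cite[Chapters 6 and 7]{SSV}. Such functions are those of the form
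\begin{equation}\label{eq:cbf}
\phi(a+\lambda)=c+b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+s}\,\sigma(ds)
=c+b\lambda+\int_0^\infty(1-e^{-\lambda t})\,m(t)\,dt,
\end{equation}
where $b,c\geq0$, $\sigma$ is a positive measure and $m(t)=\int se^{-st}\sigma(ds)$. If $\phi$ is continuous on $\overline{\Hp}$, then $\pi s\,\sigma(ds)=\Im\phi(a-s)\,ds$. Unless $\phi$ is affine, $(-1)^{n-1}\phi^{(n)}>0$ for all $n\geq1$. If $\phi\not\equiv0$, then $\lambda/\phi(a+\lambda)$ is a complete Bernstein function on $(0,\infty)$ and $1/\phi(a+\lambda)$ is a Stieltjes function. Lastly, $\phi(a+\lambda)-c$ is the Laplace exponent of an infinitely divisible law on $[0,\infty)$.

\subsubsection{The family of zeros}
The facts recalled here are in \cite{Watson} and \cite[Chapter 10]{NIST}. The series
\[
\Je_\nu(z)=(z/2)^{-\nu}J_\nu(z)=\sum_{n=0}^\infty\frac{(-z^2/4)^n}{n!\,\Gamma(n+\nu+1)}
\]
is entire in $(\nu,z)$. It is, up to normalization, the power series of \cite{Patie} for a Brownian motion with drift $\nu$. The Hankel functions $H^{(1,2)}_\nu=J_\nu\pm iY_\nu$ satisfy
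\begin{gather}
i\sin(\pi\nu)H^{(1)}_\nu=J_{-\nu}-e^{-i\pi\nu}J_\nu,\qquad
2J_{-\nu}=e^{i\pi\nu}H^{(1)}_\nu+e^{-i\pi\nu}H^{(2)}_\nu,\label{eq:conn}\\
H^{(1)}_{-\nu}=e^{i\pi\nu}H^{(1)}_\nu,\qquad H^{(1)}_{-\nu}(xe^{i\pi})=-H^{(2)}_\nu(x).\label{eq:refl}
\end{gather}
Define the real analytic phase $\vt$ on $\R\times(0,\infty)$ by
\[
H^{(1)}_\nu(x)=-i\,|H^{(1)}_\nu(x)|\,e^{i\pi\vt(\nu,x)},\qquad \vt(\tfrac12,x)=x/\pi .
\]
The Wronskian of $J_\nu$ and $Y_\nu$, Watson's formula
\[
J_\nu(x)\,\partial_\nu Y_\nu(x)-Y_\nu(x)\,\partial_\nu J_\nu(x)=-\frac4\pi\int_0^\infty K_0(2x\sinh t)e^{-2\nu t}dt
\]
and \eqref{eq:refl} give respectively
\begin{equation}\label{eq:phase}
\partial_x\vt>0,\qquad \partial_\nu\vt<0,\qquad \vt(-\nu,x)=\vt(\nu,x)+\nu .
\end{equation}
The function $\vt(\nu,\cdot)$ maps $(0,\infty)$ onto $(\max(-\nu,0),\infty)$. For $\kappa>0$ and $\nu>-\kappa$ we define $j_{\nu,\kappa}$ by
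\begin{equation}\label{eq:defj}
\vt(\nu,j_{\nu,\kappa})=\kappa .
\end{equation}
This is the continuous ranking of \cite{Elbert-Laforgia-84}. The number $j_{\nu,\kappa}$ is real analytic in $\nu$, increases with $\kappa$, and is a zero of
\[
\Cy_\nu=\cos(\pi\kappa)J_\nu+\sin(\pi\kappa)Y_\nu=\tfrac12\big(e^{-i\pi\kappa}H_\nu^{(1)}+e^{i\pi\kappa}H_\nu^{(2)}\big).
\]
As $x\to0$, we have $\vt(\mu,x)\sim(x/2)^{2\mu}/(\Gamma(\mu)\Gamma(\mu+1))$, locally uniformly in $\mu>0$. Since $\vt(-\nu,j_{\nu,\kappa})=\nu+\kappa$, it follows that
\begin{equation}\label{eq:left}
j_{\nu,\kappa}\sim2\big(\Gamma(\kappa)\Gamma(\kappa+1)(\nu+\kappa)\big)^{1/(2\kappa)}\quad\text{as }\nu\downarrow-\kappa .
\end{equation}
We also need the classical facts that $j_{\nu,1}>\nu$ for $\nu>0$ and that, for $\kappa\geq\frac12$,
\begin{equation}\label{eq:right}
j_{\nu,\kappa}-\nu\to\infty,\qquad j_{\nu,\kappa}/\nu\to1\quad\text{as }\nu\to\infty .
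\end{equation}

Finally, Hankel's expansion
\[
H_\nu^{(1,2)}(z)=\sqrt{2/(\pi z)}\;e^{\pm i(z-\pi\nu/2-\pi/4)}\big(1+O(1/z)\big)
\]
holds uniformly for bounded complex $\nu$ and $|\arg z|\leq\pi-\delta$, and it may be differentiated. Hence the large zeros of $\Cy_\nu$ in such a sector lie one in each of a sequence of small disjoint discs with centres $\pi(l+\kappa+\nu/2-1/4)$, $l\in\Z$. The same holds for $J_\nu'$ with shifted centres. This has the following consequence.
\begin{itemize}
\item[(H)] If $\nu(t)$ has a finite limit as $t\uparrow t_*$, a zero of $\Cy_{\nu(t)}$ or of $J'_{\nu(t)}$ which depends continuously on $t$ cannot tend to infinity within such a sector.
\end{itemize}
For $J_\nu$ and $J'_\nu$, the symmetry $z\mapsto-z$ of the zeros removes the restriction on $\arg z$.

\subsubsection{Two first passage problems}
Let $\xi$ be a Brownian motion started at $b>0$. Let $S$ be the walk started at an integer $n\geq1$ which jumps by $+1$ and by $-1$, each at rate $x/2$. In both cases let $\tau$ be the first passage time at $0$. Neither process can jump over $0$, and optional stopping gives, for $y>0$, $\nu\in\R$ and $\mu\geq x>0$,
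\begin{align*}
\E_b\Big[\exp\Big(-\frac{\nu^2}{2}\tau-\frac{y^2}{2}\int_0^\tau e^{2\xi_t}dt\Big)\Big]&=\frac{K_\nu(ye^b)}{K_\nu(y)}=\frac{H^{(1)}_\nu(iye^b)}{H^{(1)}_\nu(iy)},\\
\E_n\Big[\exp\Big(-(\mu-x)\tau-\int_0^\tau S_t\,dt\Big)\Big]&=\frac{J_{\mu+n}(x)}{J_\mu(x)} .
\end{align*}
For complex parameters, a zero of a denominator produces an eigenfunction of the corresponding operator with Dirichlet condition at $0$. Because both processes are reversible, such zeros can be located.

\begin{prop}\label{prop:free}
\begin{enumerate}
\item If $z\in\Hp$ and $|\Im\nu|\leq\Im z$, then $H^{(1)}_\nu(z)\neq0$.
\item If $\nu\in\Hp$ and $z=r\nu+w$ with $r\geq1$ and $w\geq0$, then $J_{-\nu}(z)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $g(t)=H_\nu^{(1)}(ze^t)$ solves $g''=(\nu^2-z^2e^{2t})g$. Together with $g'$, it decays faster than any exponential as $t\to\infty$. If $g(0)=0$, integration against $\bar g$ on $(0,\infty)$ gives $\nu^2=az^2-c$ with $a>1$ and $c>0$. Then
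\[
2(\Im\nu)^2=|az^2-c|+c-a\Re z^2\geq a(|z|^2-\Re z^2)>2(\Im z)^2,
\]
contrary to the assumption.

(2) The sequence $g_n=J_{n-\nu}(z)$, $n\geq 0$, is not identically zero, decays faster than any exponential and solves $(n-\nu)g_n=\frac z2(g_{n-1}+g_{n+1})$. If $g_0=0$, summation against $\bar g_n$ over $n\geq1$ gives $c-\nu=az$ with $c\geq1$ and $a\in\R$. The imaginary parts force $a=-1/r$. Then $c=-w/r\leq0$, a contradiction.
\end{proof}

We shall also need a rough bound on the arguments of these functions.

\begin{prop}\label{prop:growth}
Fix $r\geq1$ and $w\geq0$, and set $\nu=(z-w)/r$. Any continuous arguments of $J_{-\nu}(z)$ and of $H^{(1)}_\nu(z)$ on $\{z\in\Hp\}$ are $O(|z|\log|z|)$ as $z\to\infty$.
\end{prop}

\begin{proof}
We use Backlund's classical estimate. Let $g$ be entire, with $g(0)=1$, with $|g|\leq M$ on $\{|t|\leq2\}$, and without zeros on $[0,1]$. Jensen's formula for $\frac12(g(t)+\overline{g(\bar t)})$ shows that $\Re g$ has at most $\log_2M$ zeros on $[0,1]$. So the increment of $\arg g$ along $[0,1]$ is at most $\pi(1+\log_2M)$ in absolute value.

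The series gives $|\Je_\mu(z)|\leq e^{C\rho\log\rho}$ for complex $|\mu|,|z|\leq\rho$ and $\rho\geq2$. The entire function $F(z)=\Je_{(w-z)/r}(z)$ has no zero in $\Hp\cup\{0\}$, by Proposition \ref{prop:free}. The choice $g(t)=F(tz)/F(0)$ proves the claim for $J_{-\nu}(z)=(z/2)^{-\nu}F(z)$.

Next, $|H^{(1)}_\mu(z)|\leq e^{C|z|\log|z|}$ for $z\in\Hp$, $|z|\geq2$ and $|\mu|\leq3|z|$. This follows from \eqref{eq:conn} on a circle $|\mu|\in\Z+\frac12$, and then from the maximum principle in $\mu$. By Proposition \ref{prop:free}, $H^{(1)}_\mu(z)$ has a continuous logarithm on the convex set $\{z\in\Hp,\ |\Im\mu|\leq\Im z\}$. At $\mu=0$ this logarithm is $O(|z|)$, by Hankel's expansion. It remains to take $g(t)=H^{(1)}_{t\nu}(z)/H^{(1)}_0(z)$.
\end{proof}

\section{Main results}

\begin{thm}\label{thm:1}
Let $\kappa\geq\frac12$. Then $\nu\mapsto j_{\nu,\kappa}$ is a complete Bernstein function on $(-\kappa,\infty)$, and its extension satisfies
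\begin{equation}\label{eq:sector}
0<\arg(j_{\nu,\kappa}-\nu)<\arg\nu,\qquad\nu\in\Hp .
\end{equation}
There is a completely monotone function $m_\kappa\not\equiv0$ such that
\begin{equation}\label{eq:LK}
j_{\nu,\kappa}=\nu+\kappa+\int_0^\infty\big(1-e^{-(\nu+\kappa)t}\big)m_\kappa(t)\,dt,\qquad\nu>-\kappa .
\end{equation}
In particular, \eqref{eq:conj} holds for all $\nu>-\kappa$.

If $0<\kappa<\frac12$, there is no half-line $(a,\infty)$ on which $\partial_\nu j_{\nu,\kappa}$ is completely monotone.
\end{thm}

\begin{remark}
For $0<\kappa<\frac12$, the numbers $j_{\nu,\kappa},j_{\nu,\kappa+1},\dots$ are zeros of the same function $\Cy_\nu$. Property \eqref{eq:conj} fails for the first of them and holds for all the others. A proof must therefore use the rank, and not only the equation $\Cy_\nu(z)=0$.
\end{remark}

For the zeros of $J_\nu$, the L\'evy density can be identified. Let $m\geq1$ be an integer and $m<\mu<m+1$. By a theorem of Hurwitz \cite[\S15.27]{Watson}, $\Je_{-\mu}$ has exactly $2m$ non-real zeros, so $m$ of them lie in $\Hp$. We shall see that their arguments are distinct. We denote them by $h_1(\mu),\dots,h_m(\mu)$, in order of decreasing argument.

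\begin{thm}\label{thm:2}
For every integer $n\geq1$,
\begin{equation}\label{eq:levy}
m_n(t)=\frac1\pi\int_n^\infty e^{-(\mu-n)t}\,\Im h_n(\mu)\,d\mu,\qquad t>0 .
\end{equation}
For integers $n'>n$, the ratio $j_{\nu,n}/j_{\nu,n'}$ is a complete Bernstein function on $(-n,\infty)$. Moreover,
\[
\nu\mapsto\frac{j_{\nu,1}^2}{\nu+1}
\]
extends to a complete Bernstein function on $(-2,\infty)$, and $\partial_\nu^2(j_{\nu,1}^2)$ is completely monotone on that interval.
\end{thm}

We turn to the derivative. For $\nu>0$, let $j'_{\nu,n}$ be the $n$-th positive zero of $J_\nu'$.

\begin{thm}\label{thm:3}
For every integer $n\geq1$, $\nu\mapsto j'_{\nu,n}$ is a complete Bernstein function on $(0,\infty)$.
\end{thm}

The next statement is the counterpart, for the zeros, of Hartman's theorem. The last mapping uses his parametrization of the order.

\begin{cor}\label{cor:1}
Let $\kappa\geq\frac12$, $\nu>-\kappa$ and $t>0$. Each of the mappings
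\[
\lambda\mapsto e^{-t(j_{\nu+\lambda,\kappa}-j_{\nu,\kappa})},\qquad
\lambda\mapsto\frac{j_{\nu,\kappa}}{j_{\nu+\lambda,\kappa}},\qquad
\lambda\mapsto\exp\big(-t\,(j^2_{\sqrt{2\lambda},\kappa}-j^2_{0,\kappa})\big)
\]
is the Laplace transform of an infinitely divisible law on $[0,\infty)$. The second law is a mixture of exponential laws.
\end{cor}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:1}}
Consider the set
\[
\D=\{(\nu,z);\ \nu\in\Hp,\ z=r\nu+w\text{ with }r\geq1,\ w\geq0\}.
\]
The coordinates $(\nu,r,w)$ identify $\D$ with $\Hp\times[1,\infty)\times[0,\infty)$, so $\D$ is simply connected. Its interior $\{r>1,w>0\}$ is the set where $0<\arg(z-\nu)<\arg\nu$. By Proposition \ref{prop:free} and \eqref{eq:conn}, the function
\[
f(\nu,z)=-2e^{i\pi\nu}\frac{J_{-\nu}(z)}{H^{(1)}_\nu(z)}=-\frac{H_\nu^{(2)}(z)}{H_\nu^{(1)}(z)}-e^{2\pi i\nu}
\]
is holomorphic and non-zero near each point of $\D$. Hence it has a continuous logarithm $\Lambda$ on $\D$, which is unique up to a constant in $2\pi i\Z$. On $\D$,
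\begin{equation}\label{eq:equiv}
\Cy_\nu(z)=0\iff f(\nu,z)=e^{-2\pi i\kappa}-e^{2\pi i\nu}.
\end{equation}

By the \emph{line} $(r,w)$ we mean the set of points of $\D$ with these two coordinates. We parametrize it by $z\in\Hp$, with $\nu=(z-w)/r$, and we write $z=s$ for a real boundary point. Along a line, $f$ extends holomorphically across $\R\setminus\{0\}$, because Hankel functions of real order have no positive zeros. The definition of $\vt$, together with \eqref{eq:refl} and \eqref{eq:phase}, gives
\begin{equation}\label{eq:fb}
f=\begin{cases}
2\sin(\pi\eta)\,e^{i\pi(2\nu-\eta-1/2)},& s>0,\\
2\sin(\pi\eta)\,e^{i\pi(\eta-1/2)},& s<0,
\end{cases}
\qquad\text{where }\eta=\eta(s)=\vt(-\nu,|s|)>0 .
\end{equation}
Indeed, $f=e^{-2\pi i\vt(\nu,s)}-e^{2\pi i\nu}$ in the first case, and $f=2J_{-\nu}(|s|)/H^{(2)}_{-\nu}(|s|)=1-e^{2\pi i\eta}$ in the second. We begin by computing the boundary values of $\Im\Lambda$.

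\begin{lemma}\label{lem:bv}
The logarithm $\Lambda$ can be chosen so that, on every line and at every $s>0$ where $f\neq0$,
\begin{equation}\label{eq:bvp}
\Im\Lambda=\pi\big(\nu-\vt(\nu,s)-\lfloor\vt(\nu,s)+\nu\rfloor-\tfrac12\big).
\end{equation}
Assume moreover that the line is of one of the types
\[
\mathrm{(A)}\quad r=1,\ w>0,\ w\notin\Z,\qquad\qquad\mathrm{(B)}\quad r>1,\ w=0 .
\]
Then $\Im\Lambda$ is bounded on bounded subsets of $\Hp$, and at every $s<0$ where $f\neq0$,
\begin{equation}\label{eq:bvn}
\Im\Lambda=\pi\big(\eta(s)+N(s)-\tfrac12\big)>-\tfrac\pi2 .
\end{equation}
Here $N(s)$ counts the zeros of $f$ in $(s,0)$ with multiplicity. For type $\mathrm{(A)}$ we have $N(s)=0$ and $\eta(s)<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:phase}, $\eta'(s)>0$ for $s>0$. So the positive zeros of $f$ on a line are simple, and they occur when $\eta$ increases through an integer. When $z$ passes above such a zero from left to right, $\Im\Lambda$ decreases by $\pi$. In view of \eqref{eq:fb},
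\[
\Im\Lambda-\pi\big(2\nu-\eta-\lfloor\eta\rfloor-\tfrac12\big)
\]
is therefore constant on $\{s>0,\ f\neq0\}$, with a value in $2\pi\Z$. Now $\Lambda$ extends continuously, in the coordinates $(\nu,r,w)$, to the points with $\nu$ real, $r\nu+w>0$ and $f\neq0$. Thus the constant is continuous in $(r,w)$, and it does not depend on the line. We normalize it to be $0$. As $\eta=\vt(\nu,s)+\nu$, this is \eqref{eq:bvp}.

Next we cross the origin. For both types, $\eta(s)\to0$ as $s\to0$ from either side. Hence \eqref{eq:bvp} tends to $-2\pi w-\frac\pi2$ as $s\downarrow0$. As $z\to0$ in $\overline\Hp$, the series for $J_{\pm\nu}$ and \eqref{eq:conn} give
\[
f\sim c\,z^{2w}\ \text{ with }c\neq0\quad\text{for type (A)},\qquad f\sim\frac{i\pi}{\log z}\quad\text{for type (B)} .
\]
In both cases $\Im\Lambda$ is bounded near $0$ and tends to $-\frac\pi2$ as $s\uparrow0$. It is bounded near the other real points because $f$ is holomorphic there. When $z$ passes above a negative zero from right to left, $\Im\Lambda$ increases by $\pi$ times the multiplicity. Together with \eqref{eq:fb}, this yields \eqref{eq:bvn}. For type (A) and $s<0$, we have $|s|<-\nu<j_{-\nu,1}$, so $\eta(s)<1$ and $f\neq0$.
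\end{proof}

From now on, and until the last paragraph of this proof, $\kappa\geq\frac12$. With the principal logarithm, set
\[
\Lambda_\kappa(\nu)=-2\pi i\kappa+\log\big(1-e^{2\pi i(\kappa+\nu)}\big),\qquad\Psi(\nu,z)=\Lambda(\nu,z)-\Lambda_\kappa(\nu).
\]
By \eqref{eq:equiv}, the zeros of $\Cy_\nu(z)$ in $\D$ are the points where $\Psi\in2\pi i\Z$. The zero of rank $\kappa$ will correspond to $\Psi=0$.

Let $u(s)$ be the boundary value of $\Im\Psi$ on a line. It is defined outside a discrete set. For real $\nu$ with $\kappa+\nu\notin\Z$, we have $\Im\Lambda_\kappa=\pi(\nu-\kappa-\lfloor\kappa+\nu\rfloor-\frac12)$. Hence
\begin{equation}\label{eq:up}
u(s)=\pi\big(\kappa-\vt(\nu,s)+\lfloor\kappa+\nu\rfloor-\lfloor\vt(\nu,s)+\nu\rfloor\big),\qquad s>0,
\end{equation}
which has the sign of $\kappa-\vt(\nu,s)$. On the other hand, $\Im\Lambda_\kappa\leq-2\pi\kappa+\frac\pi2\leq-\frac\pi2$. This is the essential use of the assumption on $\kappa$. With \eqref{eq:bvn}, it shows that on lines of type (A) or (B),
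\begin{equation}\label{eq:un}
u(s)>0,\qquad s<0 .
\end{equation}
These signs lead to the key lemma.

\begin{lemma}\label{lem:key}
With at most countably many exceptions, the lines of types $\mathrm{(A)}$ and $\mathrm{(B)}$ contain no zero of $\Psi$.
\end{lemma}

\begin{proof}
We discard the line $(1,\kappa)$, and the lines whose boundary contains a point $(\nu,j_{\nu,\kappa})$ with $\nu+\kappa\in\Z$. Only countably many lines of types (A) and (B) are discarded. Fix one of the others, and regard $\Psi$ as a function of $z\in\Hp$.

\emph{Step 1: the changes of sign of $u$.} The function $s\mapsto\vt(\nu,s)$ is real analytic on $(0,\infty)$. For type (A), it tends to $w\neq\kappa$ as $s\downarrow0$, and by \eqref{eq:right} it is less than $\kappa$ for large $s$. In particular it is bounded, so $u$ is bounded on $\R$ by Lemma \ref{lem:bv}. For type (B), it tends to $0$ as $s\downarrow0$, and by \eqref{eq:right} it exceeds $\kappa$ for large $s$.

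Thus $\kappa-\vt(\nu,s)$ changes sign at finitely many points $0<s_1<\dots<s_p$, where $p\geq0$, and $p$ is odd for type (B). At $s_l$ we have $\vt=\kappa$ and $\kappa+\nu\notin\Z$. So $\Psi$ extends holomorphically near $s_l$, and $\Psi(s_l)=0$ by \eqref{eq:up}.

\emph{Step 2: an integral representation.} By Proposition \ref{prop:growth} and Lemma \ref{lem:bv}, $|\Im\Psi(z)|\leq C(1+|z|)^{3/2}$ on $\Hp$. Put $\chi=0$ for type (A) and $\chi=1$ for type (B). We claim that, for some real $a$ and $b$,
\begin{equation}\label{eq:rep}
\Psi(z)=a+bz+\frac1\pi\int_\R\Big(\frac1{s-z}-\frac{s+\chi z}{1+s^2}\Big)u(s)\,ds,\qquad z\in\Hp .
\end{equation}
The integral converges, since the kernel is $O(|s|^{-2-\chi})$. The imaginary part of the integral term is $O((1+|z|)^{3/2})$, and its boundary value is $u$ outside a discrete set. Its difference with $\Im\Psi$ is therefore harmonic, bounded on bounded sets, and zero on $\R$ outside a discrete set. By reflection, this difference is a harmonic function on $\C$ which is odd in $\Im z$ and $o(|z|^2)$. So it equals $b\Im z$, and \eqref{eq:rep} follows.

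\emph{Step 3: for type $\mathrm{(A)}$, $b\geq0$.} Since $u$ and $\Im\Lambda_\kappa$ are bounded, $G(z)=\Lambda-bz$ has a bounded imaginary part. Thus $|G'(z)|\leq C/\Im z$, and
\[
|G(z)|\leq C\big(1+\log(1+|z|)+|\log\Im z|\big).
\]
Moreover, $G$ extends continuously to $(-\infty,0)$, where $f\neq0$. Deforming the segment $[-2\rho,-\rho]$ into a semicircle in $\Hp$, we get $\int_{-2\rho}^{-\rho}G(s)\,ds=O(\rho\log\rho)$ as $\rho\to\infty$. The real part of this integral is $\frac32b\rho^2+\int_{-2\rho}^{-\rho}\log|f|\,ds$, and $|f|\leq2$ by \eqref{eq:fb}. Hence $b\geq0$.

\emph{Step 4: conclusion.} Suppose that $\Psi(z_*)=0$ with $z_*\in\Hp$. The right-hand side of \eqref{eq:rep} then vanishes on the set $Z=\{z_*,\bar z_*,s_1,\dots,s_p\}$. At $\bar z_*$ this follows by conjugation. At $s_l$ it follows by dominated convergence along a vertical segment, since $u(s)=O(|s-s_l|)$. Define
\[
R(s)=\frac{P(s)}{(s-z_*)(s-\bar z_*)\prod_{l=1}^p(s-s_l)}=\sum_{\zeta\in Z}\frac{c_\zeta}{s-\zeta},
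\]
where
\[
P(s)=\begin{cases}1&\text{for type (A) and $p$ even},\\ s&\text{for type (A) and $p$ odd},\\ -1&\text{for type (B)}.\end{cases}
\]
By Step 1, \eqref{eq:up} and \eqref{eq:un}, we have $uR>0$ almost everywhere on $\R$. Also $R(s)=O(s^{-2})$, so $\sum c_\zeta=0$. The number $L=\sum c_\zeta\zeta=\lim_{s\to\infty}s^2R(s)$ is non-negative for type (A) and zero for type (B). In both cases $\chi L=0$ and $bL\geq0$. We evaluate the right-hand side of \eqref{eq:rep} at each $\zeta\in Z$, multiply by $c_\zeta$ and add. This gives
\[
0=bL+\frac1\pi\int_\R u(s)R(s)\,ds>0,
\]
which is absurd.
\end{proof}

We now continue the zero analytically. By \eqref{eq:left}, $j_{\nu,\kappa}/(\nu+\kappa)$ tends to $\pi$ or to $\infty$ as $\nu\downarrow-\kappa$. So there is $\nu_0\in(-\kappa,\frac12-\kappa)$ at which $r_0=\partial_\nu j_{\nu,\kappa}>1$. Since $\nu_0<0$, we also have $w_0=j_{\nu_0,\kappa}-r_0\nu_0>0$.

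Let $z(\nu)$ be the holomorphic extension of $j_{\nu,\kappa}$ near $\nu_0$, and take $\nu=\nu_0+i\varepsilon$. As $\varepsilon\downarrow0$, the coordinates of $(\nu,z(\nu))$ tend to $(\nu_0,r_0,w_0)$. Hence this point is interior to $\D$ for small $\varepsilon$. The value $\Psi(\nu,z(\nu))$ belongs to $2\pi i\Z$, and its imaginary part tends to $0$ by \eqref{eq:up}, because $\kappa+\nu_0\notin\Z$. So it vanishes for small $\varepsilon$. Fix such a point $\nu_1=\nu_0+i\varepsilon$.

Let $\gamma:[0,1]\to\Hp$ be a path starting at $\nu_1$. Let $t_*>0$ be the supremum of the times up to which the germ $z$ can be continued along $\gamma$ with $(\nu,z)$ in the interior of $\D$. For $t<t_*$, its value $z_t$ is a zero of $\Cy_{\gamma(t)}$, and $\Psi(\gamma(t),z_t)=0$ by continuity. Since $0<\arg z_t<\arg\gamma(t)$, property (H) shows that $z_t$ has a finite cluster point $z_*$ as $t\uparrow t_*$. Put $\nu_*=\gamma(t_*)$. Then $(\nu_*,z_*)\in\D$, so $z_*\neq0$, and $z_*$ is a simple zero of $\Cy_{\nu_*}$ by Bessel's equation.

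For $\nu$ near $\nu_*$, a small closed disc centred at $z_*$ therefore contains exactly one zero $\zeta(\nu)$ of $\Cy_\nu$. This zero is interior to the disc and holomorphic in $\nu$. As $z_t$ is continuous, $z_t=\zeta(\gamma(t))$ for $t$ close to $t_*$. So the continuation reaches $t_*$. Moreover, $\Psi$ extends holomorphically near $(\nu_*,z_*)$, and $\Psi(\nu,\zeta(\nu))\equiv0$ because this function takes its values in $2\pi i\Z$.

Suppose that $(\nu_*,z_*)$ is not interior to $\D$, so that its coordinates satisfy $r=1$, or $r>1$ and $w=0$. Neither $j_{\nu,\kappa}-\nu$ nor $j_{\nu,\kappa}/\nu$ is constant, by \eqref{eq:right}. Hence $\zeta(\nu)-\nu$ and $\zeta(\nu)/\nu$ are open mappings. If $r=1$, the first takes, near $\nu_*$, all real values slightly larger than $w$. If $r>1$ and $w=0$, the second takes all real values close to $r$. In either case $\Psi$ has a zero on uncountably many lines of type (A) or (B), which contradicts Lemma \ref{lem:key}.

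Thus $(\nu_*,z_*)$ is interior to $\D$, and the continuation exists along the whole of $\gamma$. By the monodromy theorem, $z$ extends to a holomorphic function on $\Hp$ which satisfies \eqref{eq:sector}. By the identity theorem, it agrees with the local extension of $j_{\nu,\kappa}$ along all of $(-\kappa,\infty)$. After reflection, we see that $j_{\nu,\kappa}$ is a complete Bernstein function. In \eqref{eq:cbf}, we have $c=0$ by \eqref{eq:left}, while $b=1$ and $m\not\equiv0$ by \eqref{eq:right}. This proves \eqref{eq:LK} and \eqref{eq:conj}.

Finally, let $0<\kappa<\frac12$, and suppose that $\partial_\nu j_{\nu,\kappa}$ is completely monotone on a half-line. It is then the Laplace transform of a positive measure. A finite abscissa of convergence of such a transform is a singular point \cite[Chapter II, Theorem 5b]{Widder}, and $j_{\nu,\kappa}$ is real analytic on $(-\kappa,\infty)$. So the representation holds on $(-\kappa,\infty)$, and $j_{\nu,\kappa}$ is concave there. Then $j_{\nu,\kappa}/(\nu+\kappa)$ is positive and non-increasing. But it tends to $0$ as $\nu\downarrow-\kappa$, by \eqref{eq:left}. This contradiction ends the proof.\hfill$\square$

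\subsection{Proof of Theorem \ref{thm:2}}
Let $m<\mu<m+1$. Suppose that $z$ and $ze^T$, with $T>0$, are zeros of $J_{-\mu}$ in $\Hp$. Then $g(t)=J_{-\mu}(ze^t)$ satisfies
\[
\int_0^T\big(|g'|^2+\mu^2|g|^2\big)dt=z^2\int_0^Te^{2t}|g|^2dt .
\]
This forces $z^2>0$, which is impossible. So the zeros in $\Hp$ have distinct arguments. They are simple, and hence each $h_l$ is analytic on $(m,m+1)$.

By Hankel's expansion, the large zeros of $\Je_{-\mu}$ are real, so the $h_l$ are bounded on $(m,m+1)$. For an integer order, the zeros other than $0$ are real and simple, and they cannot be limits of conjugate pairs. Therefore $h_l(\mu)\to0$ at both ends of the interval.

We now look at the point $(\nu,z)=(-m,0)$. There,
\[
\Je_\nu(0)\sim(-1)^{m-1}(m-1)!\,(\nu+m),\qquad \Je_{-m}(z)\sim\frac{(-1)^m(z/2)^{2m}}{m!}.
\]
By the implicit function theorem, the equation $\Je_\nu(z)=0$ reads locally
\[
\nu+m=\frac{(z/2)^{2m}}{m!\,(m-1)!}\big(1+O(z^2)\big).
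\]
For $\nu\in\overline\Hp$ near $-m$, the small zeros thus form $2m$ continuous branches, holomorphic in $\Hp$, with
\[
z_l(\nu)\sim c_m\,e^{i\pi(m-l)/m}(\nu+m)^{1/(2m)},\qquad l=1,\dots,2m,\quad c_m>0 .
\]
Comparing arguments, we find for real $\nu<-m$ that $z_l(\nu)=h_l(-\nu)$, $1\leq l\leq m$. For real $\nu>-m$, we find that $z_l(\nu)=h_l(-\nu)$ for $1\leq l<m$, and that $z_m(\nu)=j_{\nu,m}$, see \eqref{eq:left}.

Hence, if $j_{\nu,n}$ is continued to the left along the real axis, passing above the integers, it becomes $h_n(-\nu)$ and keeps this label. By the identity theorem, this continuation coincides near $\R$ with the extension given by Theorem \ref{thm:1}. So that extension is continuous on $\overline\Hp$, with boundary value $h_n(\mu)$ at $-\mu$ for non-integer $\mu>n$. The inversion formula following \eqref{eq:cbf} gives \eqref{eq:levy}.

The function $\arg j_{\nu,n}$ is bounded and harmonic on $\Hp$. For $n<n'$, the boundary values of $\arg j_{\nu,n}-\arg j_{\nu,n'}$ lie in $[0,\pi]$, by the ordering of the $h_l$. The same bounds then hold in $\Hp$, and this proves the statement on the ratio.

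Next, consider the bounded harmonic function $v(\nu)=2\arg j_{\nu,1}-\arg(\nu+1)$. The zeros of $\Je_{-\mu}$ are symmetric about the imaginary axis. Thus $\frac\pi2\leq\arg h_1(\mu)<\pi$, with equality on the left for $1<\mu<2$. So the boundary values of $v$ lie in $[0,\pi]$, and they vanish almost everywhere on $(-2,\infty)$. It follows that $0\leq v\leq\pi$ on $\Hp$, and that $\log(j_{\nu,1}^2/(\nu+1))$ extends by reflection across $(-2,\infty)$, where it is real. Hence $\phi(\nu)=j^2_{\nu,1}/(\nu+1)$ is a complete Bernstein function on $(-2,\infty)$.

With $\lambda=\nu+2$, we have $j_{\nu,1}^2=(\lambda-1)\phi(\lambda-2)$. The last assertion follows from \eqref{eq:cbf} and
\[
\frac{d^2}{d\lambda^2}\,\frac{\lambda(\lambda-1)}{\lambda+s}=\frac{2s(s+1)}{(\lambda+s)^3}.
\]
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:3}}
Here it is enough to use the random walk, reflected at $0$. The function $(z/2)^{1-\nu}J'_\nu(z)$ is entire in $(\nu,z)$ and even in $z$. Its value at $z=0$ is $1/(2\Gamma(\nu))$, which is not zero for $\nu\in\Hp\cup(0,\infty)$.

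For such $\nu$, let $z$ be one of its zeros and put $g_l=J_{\nu+l}(z)$, $l\geq0$, with one fixed determination of $z^\nu$. Then
\[
\tfrac\nu2\, g_0=\tfrac z2\,g_1,\qquad(\nu+l)g_l=\tfrac z2(g_{l-1}+g_{l+1}),\quad l\geq1 .
\]
Summation against $\bar g_l$ gives $\nu W+V=zA$, where
\[
W=\tfrac12|g_0|^2+\sum_{l\geq1}|g_l|^2,\qquad V=\sum_{l\geq1}l|g_l|^2,\qquad A=\sum_{l\geq0}\Re(g_l\bar g_{l+1}).
\]
We have $|A|<W$, since $|g_l|$ is not constant. So, for $\nu\in\Hp$, every zero satisfies $|\Im z|>\Im\nu$, and $\Im z$ has the sign of $A$. In particular $z\neq\pm\nu$, and Bessel's equation shows that the zero is simple.

For $\nu>0$, the zero $j'_{\nu,n}$ exceeds $\nu$. It is therefore simple and analytic in $\nu$, and it has $A>0$. By simplicity and (H), it can be continued along every path in $\Hp$, as in the proof of Theorem \ref{thm:1}. The resulting holomorphic function on $\Hp$ is never real. Its imaginary part is positive near $(0,\infty)$, where $A>0$, and hence throughout $\Hp$.\hfill$\square$

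\subsection{Proof of Corollary \ref{cor:1}}
The function $\phi(\lambda)=j_{\nu+\lambda,\kappa}$ is a complete Bernstein function on $(0,\infty)$, which settles the first mapping. The function $\log(\phi(\lambda)/\phi(0))$ is non-negative on $(0,\infty)$ and maps $\Hp$ into itself. It is thus a complete Bernstein function too, and the second law is infinitely divisible. That law is a mixture of exponential laws because $\phi(0)/\phi(\lambda)$ is a Stieltjes function which equals $1$ at the origin and vanishes at infinity.

For $\lambda\in\Hp$, \eqref{eq:sector} gives $0<\arg j_{\sqrt{2\lambda},\kappa}<\frac12\arg\lambda$. So $j^2_{\sqrt{2\lambda},\kappa}$ is a complete Bernstein function on $(0,\infty)$, which settles the third mapping.\hfill$\square$

\section{Some illustrative examples}

\subsection{Balls and sectors}
The Dirichlet frequencies of the unit ball of $\R^d$ are the numbers $j_{d/2-1+l,n}$. By Theorem \ref{thm:1}, each of them is a complete Bernstein function of $d$. Let $\lambda_1(d)=j^2_{d/2-1,1}$ be the principal eigenvalue, and let $\Delta$ be the forward difference in $d$. Theorems \ref{thm:1} and \ref{thm:2} give, for all $d\geq1$ and $n\geq1$,
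\[
(-1)^{n-1}\Delta^n\sqrt{\lambda_1(d)}>0,\qquad(-1)^{n-1}\Delta^n\frac{\lambda_1(d)}{d}\geq0,\qquad(-1)^{n-1}\Delta^{n+1}\lambda_1(d)\geq0 .
\]
For the sector of radius $1$ and opening $\pi/\nu$, the Dirichlet frequencies are $j_{l\nu,n}$ and the non-radial Neumann frequencies are $j'_{l\nu,n}$, with $l,n\geq1$. All of them are complete Bernstein functions of $\nu$.

\subsection{Passage times of Bessel processes}
Consider a Bessel process of index $\nu>-1$ started at $0$. Its first passage time at $1$ has Laplace transform $\prod_{n\geq1}(1+2q/j_{\nu,n}^2)^{-1}$, see \cite{Kent,Patie}. It therefore has the law of
\[
T_\nu=2\sum_{n\geq1}\frac{\mathbf e_n}{j_{\nu,n}^2},
\]
where the $\mathbf e_n$ are independent standard exponential variables. Each $1/j_{\nu,n}$ is completely monotone in $\nu$. So, in this coupling of all the dimensions, the random function $\nu\mapsto T_\nu$ is almost surely completely monotone on $(-1,\infty)$.

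\subsection{Rational bounds}
Let $\kappa>\frac12$. By \eqref{eq:LK}, $j_{\nu,\kappa}-\nu-\kappa$ is a complete Bernstein function on $(-\kappa,\infty)$. Hence so is $(\nu+\kappa)/(j_{\nu,\kappa}-\nu-\kappa)$, and in particular this quotient is concave. Since $j_{-1/2,\kappa}=\pi(\kappa-\frac12)$ and $j_{1/2,\kappa}=\pi\kappa$, its chord through $\nu=\pm\frac12$ is
\[
\ell_\kappa(\nu)=\frac{\frac12-\nu}{\pi-1}+\frac{(\frac12+\nu)(\kappa+\frac12)}{(\pi-1)\kappa-\frac12}.
\]
We obtain
\[
j_{\nu,\kappa}\leq(\nu+\kappa)\Big(1+\frac1{\ell_\kappa(\nu)}\Big),\qquad|\nu|\leq\tfrac12,
\]
and the reverse inequality for $\nu\geq\frac12$. Letting $\kappa\downarrow\frac12$ gives the same bounds for the first zero of $Y_\nu$, $\nu>-\frac12$.

\end{document}
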